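\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{itemsep=2pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Gr}{\widehat{\Gamma}}

\begin{document}
\title[The exact completion of Polish groups]{Generic Translations and the
Exact Completion of the Category of Polish Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18E08, 54H11; Secondary 03E15, 22A05}
\keywords{Exact completion, Polish group, group with a Polish cover,
Borel-definable homomorphism, Polishability, Baire category}

\begin{abstract}
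We give a short, self-contained proof of Lupini's theorem that groups with a
Polish cover and Borel-definable homomorphisms form the exact completion of
the regular category of Polish groups. The original proof rests on Brown's
theorem on Borel factor systems. We use instead a Polishability criterion,
proved here in about a page from textbook facts, which asks only that left
translations preserve the meager sets of some Polish topology with the given
Borel structure.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the category $\mathbf{P}$ of Polish groups and continuous
homomorphisms. This category is regular but not exact, because a normal
subgroup can carry a Polish group topology with continuous inclusion without
being closed. The exact completion $\Ex(\mathbf{P})$ supplies the missing
quotients formally. Lupini \cite[Theorem~4.9]{Lupini26} identified it with a
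concrete category $\mathbf{PC}$. Its objects are the groups with a Polish
cover of \cite{BLP}, and its morphisms are the homomorphisms that have a Borel
lift.

The difficulty lies in one implication: if a homomorphism $G/N\to H/M$ has a
Borel lift, then the preimage of its graph is a Polish subgroup of
$G\times H$. For abelian groups this was obtained in \cite{Lupini24} from a
dichotomy theorem of Solecki \cite{Solecki}. The general proof in
\cite{Lupini26} forms a nonabelian Borel factor system and invokes Brown's
theorem \cite{Brown} that every such system comes from an extension of Polish
groups. A separate result, the joint continuity of the conjugation action of
$G$ on $N$, is used there to identify the objects of $\Ex(\mathbf{P})$.

We give a proof that uses none of these results. The preimage $\Gamma$ of the
graph is in Borel bijection with $G\times M$, and its left translations
visibly preserve the meager sets of $G\times M$. Theorem~\ref{thm:criterion}
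shows that this is enough. We choose a suitable dense $G_\delta$ set
$A\subseteq\Gamma$ and give $\Gamma$ the quotient topology of
\[
A\times A\longrightarrow\Gamma,\qquad (a,b)\longmapsto ab^{-1}.
\]
One lifting property for sequences shows both that this map is open and that
the group operations are continuous. Thus there are no cocycle identities to
use, no conjugates of neighborhoods to estimate, and no Cauchy sequences to
consider. The identification of the objects becomes the special case of the
identity homomorphism. Brown's Polishability theorem is a by-product
(Remark~\ref{rem:Brown}).

The ideas have several precedents. The reduction to the lifted graph and the
categorical dictionary are from \cite{Lupini24,Lupini26}. The use of Baire
category to topologize an extension is due to Brown, who credits Wigner with
the idea of identifying cochains that agree off a meager set. Our account of
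\cite{Brown} relies on its abstract, on \cite{Lupini26}, and on memory. As we
recall it, Brown also tests sequences at generic points, and we claim no credit
for that idea. Theorem~\ref{thm:criterion} is a Baire category analogue of the
Mackey--Weil theorem on groups with an invariant measure class
\cite[Theorem~7.1]{Mackey}. It is also close to the theorem of Solecki and
Srivastava \cite{SS}, in which left translations are assumed continuous.
Translating by a generic element to reach the set where the operations behave
well is the method of Weil's group chunk theorem \cite{Weil} and of its
topological versions \cite{Pillay,vdD}. Sierpi\'nski's theorem on open images
is a familiar way to recognize Polish topologies; see \cite{Chen} for its use
with Borel groupoids. Our contribution is the short argument that combines
these ideas.

There are three further sections. Section~\ref{sec:Polish} lists the classical
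facts that we use and defines $\mathbf{PC}$. Section~\ref{sec:regular}
describes the exact completion of a regular category.
Section~\ref{sec:completion} contains the Polishability criterion, the proof
that $\Ex(\mathbf{P})\simeq\mathbf{PC}$, and the version for subcategories.

\section{Polish groups}\label{sec:Polish}

This section collects the descriptive set theory that we need, all of which is
in \cite{Kechris}, and fixes the terminology for groups with a Polish cover.

\subsection{Classical facts}

For $B\subseteq X\times Y$ we write $B_x=\{y:(x,y)\in B\}$ and
$B^y=\{x:(x,y)\in B\}$.

\begin{enumerate}[label=(F\arabic*)]
\item A Borel map between Polish spaces has a continuous restriction to some
dense $G_\delta$ set \cite[8.38]{Kechris}.

\item (Kuratowski--Ulam) For a Borel subset $B$ of a product of two Polish
spaces, the following are equivalent: $B$ is meager; $B_x$ is meager for
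comeager many $x$; $B^y$ is meager for comeager many $y$
\cite[8.41]{Kechris}. The same holds for comeager sets $B$ and comeager
sections.

\item (Lusin--Souslin) An injective Borel map between Polish spaces sends Borel
sets to Borel sets \cite[15.2]{Kechris}.

\item A Hausdorff topological group that is the image of a Polish space under a
continuous open map is Polish. Indeed, it is second countable, hence metrizable
by the Birkhoff--Kakutani theorem \cite[9.1]{Kechris}, hence Polish by
Sierpi\'nski's theorem \cite[8.19]{Kechris}.

\item A Borel homomorphism between Polish groups is continuous
\cite[9.10]{Kechris}.

\item A continuous surjective homomorphism between Polish groups has a Borel
right inverse. Indeed, the cosets of its kernel have a Borel transversal
\cite[12.17]{Kechris}, and (F3) applies.
\end{enumerate}

\subsection{Groups with a Polish cover}\label{subsec:cover}

A \emph{Polish subgroup} of a Polish group $G$ is a subgroup $N$ that has a
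Polish group topology making the inclusion continuous. By (F3) and (F5), a
continuous homomorphism from a Polish group to $G$ with values in $N$ is
continuous as a map to $N$. In particular the topology of $N$ is unique, and
inclusions between Polish subgroups are continuous.

When $N$ is a normal Polish subgroup of $G$, the pair $(G,N)$ is written $G/N$
and called a \emph{group with a Polish cover}. Its \emph{coset relation} is
$E_N^G=\{(g,h)\in G\times G:gN=hN\}$.

\begin{definition}
Let $\varphi:G/N\to H/M$ be a group homomorphism between groups with a Polish
cover. A \emph{lift} of $\varphi$ is a function $F:G\to H$ with
$\varphi(gN)=F(g)M$ for all $g\in G$. One calls $\varphi$
\emph{Borel-definable} if some lift is Borel. The \emph{lifted graph} of
$\varphi$ is the subgroup
\[
\Gr(\varphi)=\{(g,h)\in G\times H:\varphi(gN)=hM\}.
\]
\end{definition}

Borel lifts can be composed, so groups with a Polish cover and Borel-definable
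homomorphisms form a category $\mathbf{PC}$.

\section{Regular and exact categories}\label{sec:regular}

This section recalls the construction of the exact completion by relations, for
which we refer to \cite{CV}.

\subsection{Regular categories}

A \emph{regular epimorphism} is a coequalizer of some pair of arrows. A
category with finite limits is \emph{regular} if kernel pairs have coequalizers
and regular epimorphisms are stable under pullback. Every arrow is then a
regular epimorphism followed by a monomorphism, its \emph{image}.

A \emph{relation} from $X$ to $Y$ is a subobject $T$ of $X\times Y$. Exchanging
the factors gives the opposite relation $T^\circ$. If $T'$ is a relation from
$Y$ to $Z$, then $T'T$ is the image of $T\times_Y T'\to X\times Z$. A relation
$R$ on $X$ is an \emph{equivalence relation} if it contains the diagonal
$\Delta_X$ and satisfies $R^\circ\leq R$ and $RR\leq R$. A regular category is
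\emph{exact} if all its equivalence relations are kernel pairs.

\subsection{The exact completion}

Let $\mathcal{C}$ be regular. An object of its \emph{exact completion}
$\Ex(\mathcal{C})$ is a pair $(X,R)$ with $R$ an equivalence relation on $X$. A
morphism $(X,R)\to(Y,S)$ is a relation $T$ from $X$ to $Y$ such that
\begin{equation}\label{eq:morphism}
TR=T=ST,\qquad R\leq T^\circ T,\qquad TT^\circ\leq S.
\end{equation}
Morphisms compose as relations, and $R$ is the identity of $(X,R)$. The
category $\mathcal{C}$ embeds by $X\mapsto(X,\Delta_X)$, with each arrow sent
to its graph \cite[Definition~11]{CV}.

For sets, the equalities in \eqref{eq:morphism} say that $T$ is the preimage of
a relation from $X/R$ to $Y/S$. The two inequalities say that this relation is
total and single-valued. So \eqref{eq:morphism} holds exactly when $T$ is the
preimage of the graph of a function $X/R\to Y/S$, and composition of such
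relations is composition of functions.

\section{Exact completion of Polish groups}\label{sec:completion}

In this section we describe relations in $\mathbf{P}$, prove the Polishability
criterion, and deduce the main theorem.

\subsection{Relations between Polish groups}

\begin{proposition}\label{prop:regular}
The category $\mathbf{P}$ is regular. The relations from $G$ to $H$ are the
Polish subgroups of $G\times H$. Their order, opposites and composites are
those of the underlying relations between sets.
\end{proposition}

\begin{proof}
Finite limits are closed subgroups of finite products, computed as for sets. In
particular the monomorphisms are the injective arrows. By
Section~\ref{subsec:cover}, subobjects are therefore Polish subgroups, ordered
by inclusion.

For an arrow $f:G\to H$, the group $G/\ker f$ is Polish by (F4), and
$G\to G/\ker f$ is the coequalizer of the kernel pair of $f$. Hence $f$ is a
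regular epimorphism if and only if $G/\ker f\to H$ is an isomorphism. By (F3)
and (F5), this happens if and only if $f$ is surjective. Surjections are stable
under pullback, so $\mathbf{P}$ is regular. Its images, like its pullbacks, are
computed as for sets, and hence so are composites of relations.
\end{proof}

\subsection{Polishability}

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a subgroup of a Polish group $K$. Suppose that $\tau$ is a
Polish topology on the set $\Gamma$, not necessarily a group topology, such
that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the inclusion $(\Gamma,\tau)\to K$ is Borel;
\item every left translate of a $\tau$-meager subset of $\Gamma$ is
$\tau$-meager.
\end{enumerate}
Then $\Gamma$ is a Polish subgroup of $K$.
\end{theorem}

\begin{proof}
Topological terms refer to $\tau$ unless we say otherwise. By (a) and (F3), the
group operations of $\Gamma$ are Borel.

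Inversion and right translations also preserve meager sets, by the usual Fubini
argument. If $B$ is meager and Borel, then $\{(x,y):x^{-1}y\in B\}$ has meager
vertical sections $xB$. By (F2), some horizontal section $yB^{-1}$ is meager.
Hence $B^{-1}$ is meager, and so is $B\gamma=(\gamma^{-1}B^{-1})^{-1}$ for every
$\gamma\in\Gamma$.

By (F1) there is a dense $G_\delta$ set $D\subseteq\Gamma^2$ on which the three
maps $(x,y)\mapsto xy,\ xy^{-1},\ x^{-1}y$ are continuous. The Borel set
\[
E=\{(z,a)\in\Gamma^2:(z,a)\in D\text{ and }(z,za)\in D\}
\]
has sections $E_z=D_z\cap z^{-1}D_z$, so it is comeager by (b) and (F2). By
(F2) and (F1) we can fix a dense $G_\delta$ set $A\subseteq\Gamma$ such that
$E^a$ is comeager for every $a\in A$ and the inclusion $A\to K$ is continuous.
The map
\[
q:A^2\longrightarrow\Gamma,\qquad q(a,b)=ab^{-1},
\]
is onto, because $A\cap\gamma^{-1}A$ is comeager for every $\gamma\in\Gamma$.

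We index all sequences by $\mathbb{N}\cup\{\infty\}$, and call $(x_n)$
\emph{convergent} if $x_n\to x_\infty$. Call a sequence in $\Gamma$
\emph{admissible} if it lies in the group generated, under termwise
multiplication, by the convergent sequences with all terms in $A$.

\medskip
\noindent\textbf{Claim 1.}
\emph{An admissible sequence with all terms in $A$ is convergent.}

\smallskip
Write the sequence as
$\gamma_n=a_{1,n}^{\varepsilon_1}\cdots a_{k,n}^{\varepsilon_k}$, where
$\varepsilon_j=\pm1$ and each $(a_{j,n})_n$ is a convergent sequence in $A$.
Let $w_{j,n}$ be the product of the first $j$ factors, with $w_{0,n}=1$. Choose
$z\in\Gamma$ such that
\[
zw_{j-1,n}\in E^{a_{j,n}}\quad\text{and}\quad z\in E^{\gamma_n}
\qquad(1\leq j\leq k,\ n\leq\infty).
\]
This is possible because these are countably many comeager conditions on $z$.
The pairs $(zw_{j-1,n},a_{j,n})$ all lie in $D$, where $xy$ and $xy^{-1}$ are
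continuous. By induction on $j$, each sequence $(zw_{j,n})_n$ is therefore
convergent. For $j=k$ this gives $z\gamma_n\to z\gamma_\infty$. The pairs
$(z,z\gamma_n)$ also lie in $D$, where $x^{-1}y$ is continuous. Hence
$\gamma_n\to\gamma_\infty$.

\medskip
\noindent\textbf{Claim 2.}
\emph{If $(\gamma_n)$ is admissible and $\gamma_\infty=q(a,b)$, then there are
$(a_n,b_n)\to(a,b)$ in $A^2$ with $q(a_n,b_n)=\gamma_n$.}

\smallskip
Each set $A\cap\gamma_n^{-1}A$ is dense, so we can choose
$b_n\in A\cap\gamma_n^{-1}A$ converging to $b_\infty=b$. The sequence
$a_n=\gamma_nb_n$ is admissible and has all its terms in $A$. By Claim~1 it
converges to $a_\infty=a$.

\medskip
Now let $\sigma$ be the quotient topology that $q$ induces on $\Gamma$ from the
Polish space $A^2$. By Claim~2, admissible sequences are $\sigma$-convergent.

The map $q$ is open for $\sigma$. Indeed, let $U\subseteq A^2$ be open, and let
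$u_n\to u_\infty$ in $A^2$ with $q(u_\infty)\in q(U)$. The sequence $(q(u_n))$
is admissible, so Claim~2 lifts it to a sequence converging to a point of $U$.
Thus $q(u_n)\in q(U)$ eventually, which shows that $q^{-1}(q(U))$ is open.

The map $(u,v)\mapsto q(u)q(v)^{-1}$ sends convergent sequences in
$A^2\times A^2$ to admissible sequences, so it is continuous into
$(\Gamma,\sigma)$. Since $q\times q$ is a continuous open surjection,
$(x,y)\mapsto xy^{-1}$ is $\sigma$-continuous. So $\sigma$ is a group topology.

Finally, $q$ is continuous as a map to $K$, since the inclusion $A\to K$ is
continuous. Hence the inclusion $(\Gamma,\sigma)\to K$ is continuous, and in
particular $\sigma$ is Hausdorff. By (F4), $\sigma$ is Polish.
\end{proof}

\subsection{Borel-definable homomorphisms}

We can now reprove \cite[Proposition~4.6]{Lupini26}. Only the equivalence of
(1) and (2) is needed for the main theorem.

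\begin{proposition}\label{prop:graph}
For a homomorphism $\varphi:G/N\to H/M$ between groups with a Polish cover, the
following are equivalent:
\begin{enumerate}
\item $\varphi$ is Borel-definable;
\item $\Gr(\varphi)$ is a Polish subgroup of $G\times H$;
\item $\varphi=\psi\rho^{-1}$, where $Z/L$ is a group with a Polish cover,
$\rho:Z/L\to G/N$ is bijective, and both $\rho$ and $\psi:Z/L\to H/M$ lift to
continuous homomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) Let $F$ be a Borel lift. The map
\[
G\times M\longrightarrow G\times H,\qquad(x,m)\longmapsto(x,F(x)m),
\]
is a Borel injection with image $\Gr(\varphi)$. Use it to identify
$\Gr(\varphi)$ with the Polish space $G\times M$. Then condition (a) of
Theorem~\ref{thm:criterion} holds. In these coordinates, left translation by
$(g,h)\in\Gr(\varphi)$ is
\[
(x,m)\longmapsto(gx,c(x)m),\qquad\text{where }c(x)=F(gx)^{-1}hF(x)\in M.
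\]
It carries a meager Borel set $B$ to a set $B'$, Borel by (F3), whose sections
are $B'_{gx}=c(x)B_x$. Translations of $G$ and of $M$ are homeomorphisms, so
$B'$ is meager by (F2). Thus (b) holds, and Theorem~\ref{thm:criterion}
applies.

(2)$\Rightarrow$(1) By (F6), the projection $\Gr(\varphi)\to G$ has a Borel
right inverse. Its second coordinate is a Borel lift of $\varphi$.

(2)$\Rightarrow$(3) Take $Z=\Gr(\varphi)$ and $L=N\times M$, and let $\rho$ and
$\psi$ be induced by the two projections.

(3)$\Rightarrow$(1) By (1)$\Rightarrow$(2), the subgroup $\Gr(\rho)$ is Polish,
and hence so is $\Gr(\rho^{-1})=\Gr(\rho)^\circ$. By (2)$\Rightarrow$(1),
$\rho^{-1}$ is Borel-definable, and hence so is $\psi\rho^{-1}$.
\end{proof}

\begin{remark}\label{rem:Brown}
The proof of Theorem~\ref{thm:criterion} does not need the ambient group $K$.
Suppose only that (b) holds and that the operations of $\Gamma$ are
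$\tau$-Borel. The group topology $\sigma$ is still Hausdorff, hence Polish,
because $q^{-1}(1)$ is the diagonal of $A^2$. If $B$ is $\tau$-Borel, then
$q^{-1}(B)$ is Borel, so $B$ and its complement are $\sigma$-analytic. By
Souslin's theorem \cite[14.11]{Kechris} and (F3), $\sigma$ and $\tau$ have the
same Borel sets.

Now let $1\to M\to P\to G\to1$ be an extension of standard Borel groups with a
Borel section $s$, where $M$ and $G$ are Polish. Identify $P$ with $G\times M$
through $(x,m)\mapsto s(x)m$. Its left translations have the form displayed in
the proof above, so $P$ has a Polish group topology with the given Borel sets.
This is the result of Brown used in \cite{Lupini26}.
\end{remark}

\subsection{Exact completions}

\begin{theorem}[Lupini]\label{thm:main}
The categories $\Ex(\mathbf{P})$ and $\mathbf{PC}$ are equivalent, by an
equivalence that sends each Polish group $G$ to $G/\{1\}$.
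\end{theorem}

\begin{proof}
We show that
\[
G/N\longmapsto(G,E_N^G),\qquad\varphi\longmapsto\Gr(\varphi)
\]
is an isomorphism of categories $\mathbf{PC}\to\Ex(\mathbf{P})$.
Proposition~\ref{prop:regular} allows us to compute with relations as in the
category of sets.

We begin with objects. The relation $E_N^G$ is the lifted graph of the identity
of $G/N$. It is therefore Polish by Proposition~\ref{prop:graph}, and so it is
an equivalence relation in $\mathbf{P}$. Conversely, let $R$ be an equivalence
relation on $G$ in $\mathbf{P}$, and put $N=\{x:(1,x)\in R\}$. This is a Polish
subgroup of $G$, since $\{1\}\times N$ is closed in $R$. As $R$ is a group
containing the diagonal, $N$ is normal, and $(g,h)\in R$ if and only if
$g^{-1}h\in N$. Thus $R=E_N^G$ for exactly one $N$.

A morphism $(G,E_N^G)\to(H,E_M^H)$ is a Polish subgroup $T$ of $G\times H$ that
satisfies \eqref{eq:morphism}. As noted in Section~\ref{sec:regular},
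\eqref{eq:morphism} means that $T$ is the preimage of the graph of a unique
function $\varphi:G/N\to H/M$. This preimage is a subgroup exactly when
$\varphi$ is a homomorphism. By Proposition~\ref{prop:graph}, it is then Polish
exactly when $\varphi$ is Borel-definable. So $\varphi\mapsto\Gr(\varphi)$ is a
bijection on each set of morphisms, and it respects identities and composition.

Finally, $G/\{1\}$ corresponds to $(G,\Delta_G)$, and a continuous homomorphism
corresponds to its graph.
\end{proof}

\subsection{Regular subcategories}

Let $\mathcal{S}$ be a \emph{regular subcategory} of $\mathbf{P}$, that is, a
full subcategory which is regular and whose inclusion preserves finite limits
and regular epimorphisms. We take $\mathcal{S}$ to be closed under isomorphism.
Following \cite{Lupini26}, call it \emph{thick} if the following holds for
every Polish subgroup $X$ of a member of $\mathcal{S}$ and every closed normal
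subgroup $L$ of $X$: the group $X$ is in $\mathcal{S}$ if and only if both $L$
and $X/L$ are. Theorems~4.11 and~4.13 of \cite{Lupini26} now follow at once.

\begin{corollary}
The category $\Ex(\mathcal{S})$ is equivalent to the subcategory of
$\mathbf{PC}$ with objects the $G/N$ such that $G,E_N^G\in\mathcal{S}$, and
with morphisms the $\varphi$ such that $\Gr(\varphi)\in\mathcal{S}$. If
$\mathcal{S}$ is thick, this is the full subcategory on the $G/N$ with
$G,N\in\mathcal{S}$.
\end{corollary}

\begin{proof}
The inclusion of $\mathcal{S}$ is full and preserves finite limits and images.
Hence the relations in $\mathcal{S}$ are the relations in $\mathbf{P}$ between
members of $\mathcal{S}$ that themselves belong to $\mathcal{S}$, with the same
order and composition. The first assertion follows by restricting the
isomorphism in the proof of Theorem~\ref{thm:main}.

Suppose that $\mathcal{S}$ is thick, that $G,H\in\mathcal{S}$, and that
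$\varphi:G/N\to H/M$ is Borel-definable. Then $\Gr(\varphi)$ is a Polish
subgroup of $G\times H\in\mathcal{S}$, and it projects onto $G$ with kernel
$M$. So $\Gr(\varphi)\in\mathcal{S}$ if and only if $M\in\mathcal{S}$. Applied
to identities, this identifies the objects. Applied to arbitrary $\varphi$, it
gives fullness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP}
J.~Bergfalk, M.~Lupini, and A.~Panagiotopoulos, \emph{The definable content of
homological invariants I: $\mathrm{Ext}$ and $\lim^1$}, Proc. Lond. Math. Soc.
(3) \textbf{129} (2024).

\bibitem{Brown}
L.~G. Brown, \emph{Extensions of topological groups}, Pacific J. Math.
\textbf{39} (1971), 71--78.

\bibitem{CV}
A.~Carboni and E.~M. Vitale, \emph{Regular and exact completions}, J. Pure
Appl. Algebra \textbf{125} (1998), 79--116.

\bibitem{Chen}
R.~Chen, \emph{Componentwise Polish groupoids and equivalence relations},
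arXiv:2507.04138, 2025.

\bibitem{vdD}
L.~van den Dries, \emph{Weil's group chunk theorem: a topological setting},
Illinois J. Math. \textbf{34} (1990), 127--139.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{Lupini24}
M.~Lupini, \emph{(Looking for) the heart of abelian Polish groups}, Adv. Math.
\textbf{453} (2024); arXiv:2202.13439.

\bibitem{Lupini26}
M.~Lupini, \emph{The exact completion of the category of Polish groups},
arXiv:2608.13693, 2026.

\bibitem{Mackey}
G.~W. Mackey, \emph{Borel structure in groups and their duals}, Trans. Amer.
Math. Soc. \textbf{85} (1957), 134--165.

\bibitem{Pillay}
A.~Pillay, \emph{On groups and fields definable in o-minimal structures},
J. Pure Appl. Algebra \textbf{53} (1988), 239--255.

\bibitem{Solecki}
S.~Solecki, \emph{The coset equivalence relation and topologies on subgroups},
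Amer. J. Math. \textbf{131} (2009), 571--605.

\bibitem{SS}
S.~Solecki and S.~M. Srivastava, \emph{Automatic continuity of group
operations}, Topology Appl. \textbf{77} (1997), 65--75.

\bibitem{Weil}
A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math.
\textbf{77} (1955), 355--391.

\end{thebibliography}

\end{document}
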